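\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{de}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MCP}{\mathrm{MCP}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}

\title[Optimal dimension in the measure contraction property]{On the optimal dimension in the measure contraction property of contact and fat sub-Riemannian manifolds}
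\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the infimum of the numbers $N$ for which a compact sub-Riemannian manifold with fat distribution satisfies $\MCP(K,N)$ for some $K$: it is the largest curvature exponent of the tangent groups. On every contact manifold of dimension $2\ell+1$ it equals $2\ell+3$, and it is attained if and only if an explicit function is a first integral of the geodesic flow. The same criterion holds whenever the tangent groups are of generalized H-type. In particular, all compact contact metric and quaternionic contact manifolds with Popp's measure satisfy the property at their geodesic dimension. The best local value of $K$ is then the minimum of the generalized Ricci curvature. No symmetry of the structure is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a Riemannian manifold of dimension $n$, a lower bound on the Ricci curvature can be detected by contracting a set to a point along geodesics and watching its volume. This led Ohta \cite{Oht07} and Sturm \cite{Stu06} to the measure contraction property $\MCP(K,N)$. In terms of the distance $\delta$ from an arbitrary point, the property reads
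\begin{equation}\label{eq:intro}
\delta\,\Delta\delta\le c_{K,N}(\delta)=N-1-\tfrac K3\,\delta^2+O(\delta^4),
\end{equation}
where $c_{K,N}$ is the corresponding function on the model space. For a compact manifold with a smooth measure the picture is complete. The values of $N$ that are admissible for some $K$ form a half-line with endpoint $n$. The endpoint is admissible exactly when the measure is a constant multiple of the volume, and the best $K$ is then the minimum of the Ricci curvature.

In sub-Riemannian geometry the optimal $N$ has been found for structures with symmetries. Juillet \cite{Jui09} showed that it equals $2\ell+3$ on the Heisenberg group of dimension $2\ell+1$. Rizzi \cite{Riz16} treated Carnot groups of corank one, and Barilari and Rizzi \cite{BR18} those of generalized H-type. For Sasakian manifolds with curvature bounds see \cite{AL14,LLZ16,BGKT19}, and for $3$-Sasakian manifolds and H-type foliations see \cite{RS19,BR20,BGRV19}. In all these cases the optimal value is the geodesic dimension of \cite{ABR18}, although on other Carnot groups it can be larger \cite{NZ23}.

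Without symmetries much less is known. Agrachev and Lee \cite{AL14} obtained some contraction estimates on compact contact three-manifolds. Badreddine and Rifford \cite{BaR20} proved that compact analytic structures of step two satisfy $\MCP(0,N)$ for some $N$. Barilari, Mondino and Rizzi \cite{BMR22} proved the same for all compact smooth fat structures. These two theorems give no sharp value of $N$. The comparison theorem of \cite{YZZ26} allows general contact metric manifolds, but it concerns the distance of the Riemannian extension. To our knowledge, the optimal dimension was undetermined even for a general compact contact three-manifold.

We solve this problem for all fat structures. For a class that includes all contact structures, we also recover the rest of the Riemannian picture, with the best $K$ understood locally. Some assumption like fatness is needed, since the property can fail for all $K$ and $N$ in higher step \cite{BoR25}, and even for ideal structures of step two \cite{RZ26}.

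\subsection{Statements of the results}
Throughout, $(M,D,g)$ is a connected, complete, smooth sub-Riemannian manifold of rank $k$ and corank $m\ge1$, and $\mu$ is a smooth positive measure. For $v\in D_x$, the Lie bracket induces a linear map
\[
L_v:D_x\to T_xM/D_x,\qquad L_vw=[v,w]\bmod D_x .
\]
We assume that $D$ is \emph{fat}, that is, $L_v$ is onto for all $v\neq0$. In corank one this means that $D$ is contact. The geodesic dimension is
\[
\NN=k+3m .
\]
We call $M$ \emph{cocompact} if it is covered by the images of one compact set under diffeomorphisms preserving $D$, $g$ and $\mu$. Compact manifolds, their universal covers, and left-invariant structures on Lie groups are cocompact.

The tangent cone at $x$ is a Carnot group $\G_x$ of step two. Its \emph{curvature exponent} $N(x)$ is the least $N$ such that $\G_x$ satisfies $\MCP(0,N)$. It is finite by a theorem of Rifford \cite{Rif13}. The local form of the property used below is defined in Section~\ref{s:prel}.

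\begin{theo}\label{t:fat}
Let $M$ be a fat sub-Riemannian manifold.
\begin{itemize}
\item[(i)] If $N>N(x)$, then $\MCP(K,N)$ holds near $x$ for every $K$. If $N<N(x)$, it holds near $x$ for no $K$.
\item[(ii)] If $M$ is cocompact, then $N_*=\max_{x\in M}N(x)$ exists, and $M$ satisfies $\MCP(K,N)$ for some $K$ when $N>N_*$, and for no $K$ when $N<N_*$.
\end{itemize}
\end{theo}

The critical value is not decided by the tangent groups alone. The measure $\mu$ and the metric $g$ induce a density on $T_xM/D_x$, and we set
\[
\Theta(v)=\text{the Jacobian of }L_v:(\ker L_v)^\perp\to T_xM/D_x .
\]
We say that $\Theta$ is a \emph{first integral} if $\Theta(\dot\gamma)$ is constant along every geodesic $\gamma$.

For $\theta$ in the annihilator $D_x^\perp$, define a skew-symmetric operator $J_\theta$ on $D_x$ by $g(J_\theta v,w)=\theta(L_vw)$. As in \cite{BR18}, the group $\G_x$ is of \emph{generalized H-type} if there are a Euclidean norm on $D_x^\perp$ and a positive definite symmetric operator $S$ on $D_x$ such that
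\begin{equation}\label{eq:Htype}
J_\theta^2=-|\theta|^2S^2\qquad\text{for all }\theta\in D_x^\perp .
\end{equation}
It is of \emph{H-type} if one can take $S=\mathrm{Id}$. Condition \eqref{eq:Htype} always holds in the contact case. The next statement is our main result.

\begin{theo}\label{t:main}
Let $M$ be a cocompact fat sub-Riemannian manifold whose tangent groups are of generalized H-type. Then $N_*=\NN$, and the following are equivalent:
\begin{itemize}
\item[(i)] $M$ satisfies $\MCP(K,\NN)$ for some $K\in\R$;
\item[(ii)] $\Theta$ is a first integral.
\end{itemize}
The implication from {\rm(i)} to {\rm(ii)} holds on every fat sub-Riemannian manifold.
\end{theo}

\begin{cor}\label{c:main}
Let $M$ be cocompact.
\begin{itemize}
\item[(a)] Suppose that $D$ is contact and $\dim M=2\ell+1$. Then $\MCP(K,N)$ holds for some $K$ if $N>2\ell+3$, and for no $K$ if $N<2\ell+3$. Choose locally a contact form $\omega$ with $\mu=|\omega\wedge\mathrm{vol}_g|$, and write $d\omega|_D=g(J\cdot,\cdot)$. Then $\MCP(K,2\ell+3)$ holds for some $K$ if and only if $|J\dot\gamma|$ is constant along every geodesic.
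\item[(b)] Suppose that all tangent groups are of H-type. Then $\MCP(K,\NN)$ holds for some $K$ if and only if $\mu$ is a constant multiple of Popp's measure.
\end{itemize}
\end{cor}

Part (b) applies to all contact three-manifolds, with $\NN=5$. It also applies to contact metric manifolds of dimension $2\ell+1$, such as strictly pseudoconvex pseudohermitian manifolds, with $\NN=2\ell+3$, and to quaternionic contact manifolds of dimension $4\ell+3$, with $\NN=4\ell+9$. There is no condition on the torsion. In contrast, Section~\ref{s:example} gives a compact contact five-manifold on which the value $N_*=7$ is not attained by any smooth measure.

Finally we identify the best local curvature constant. Suppose that $\Theta$ is a first integral. Let $\gamma$ be the unit speed geodesic with initial covector $\lambda\in T_p^*M$, and let $\delta_p=d(p,\cdot)$. Then there is an expansion
\begin{equation}\label{eq:Ric}
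(\delta_p\,\Delta\delta_p)(\gamma(r))=\NN-1-\tfrac13\Ric(\lambda)\,r^2+O(r^3).
\end{equation}
Up to reversing the geodesic, $\Ric$ is the generalized Ricci curvature of Agrachev, Barilari and Rizzi \cite{ABR18}.

\begin{theo}\label{t:local}
Suppose that $\Theta$ is a first integral and that $\G_x$ is of generalized H-type. Then $\Ric$ has a minimum $\KK(x)$ on the cylinder of unit covectors at $x$. The property $\MCP(K,\NN)$ holds near $x$ if $K<\KK(x)$, and it does not hold near $x$ if $K>\KK(x)$.
\end{theo}

In dimension three, with Popp's measure, this gives $\KK=\frac25(\kappa-3\chi)$, where $\kappa$ is the Tanaka--Webster curvature and $\chi$ is the norm of the torsion (Remark~\ref{r:3D}).

We do not decide the critical case $N=N_*$ for fat structures with other tangent groups. The global constant $K$ comes from a compactness argument and is not explicit.

\subsection{Strategy of the proof of Theorem~\ref{t:main}}
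The unit covectors at a point form a noncompact set. A minimizer of small length $r$ can have vertical momentum $h$ of order $1/r$, and the expansion \eqref{eq:Ric} says nothing about such minimizers. We therefore use $\theta=rh$ as a variable, and write
\[
\delta\,\Delta\delta=\NN-1+F(p,r,v,\theta),
\]
where $v$ is the initial direction. The function $F$ is smooth up to $r=0$ away from conjugate points, and at $r=0$ it describes the tangent group. The proof has three steps:
\begin{itemize}
\item[(a)] along short minimizers $\theta$ stays bounded, and $\delta\Delta\delta$ is asymptotically bounded above by its values on the tangent group, even near conjugate points;
\item[(b)] the linear part of $F$ in $(r,\theta)$ is the derivative of $\log\Theta$ along the geodesic;
\item[(c)] on a group of generalized H-type, $F\le-c|\theta|^2$.
\end{itemize}
Step (a) leads to Theorem~\ref{t:fat}. When the linear part vanishes, the strict inequality in (c) absorbs the mixed terms of order $r|\theta|$. This leaves $F\le Cr^2$, which is \eqref{eq:intro} at small scales.

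\subsection{Structure of the paper}
Section~\ref{s:prel} reduces the measure contraction property to an inequality for the sub-Laplacian, and Section~\ref{s:jac} introduces $F$. Step (a) and Theorem~\ref{t:fat} occupy Section~\ref{s:short}. Steps (b) and (c) are in Section~\ref{s:exp}, and the remaining results are proved in Section~\ref{s:crit}. A compactness lemma is deferred to the Appendix.

\section{Preliminaries}\label{s:prel}

We write $\Delta=\operatorname{div}_\mu\circ\grad$ for the sub-Laplacian, $H$ for the sub-Riemannian Hamiltonian, and $\exp_p=\pi\circ e^{\vec H}|_{T_p^*M}$. A covector is \emph{unit} if $2H=1$. Minimizers are nonconstant, have constant speed, and are defined on $[0,1]$ unless otherwise stated. Let $\Sigma_p$ be the set of points $q\ne p$ that are joined to $p$ by a unique minimizer and are not conjugate to $p$ along it.

A fat distribution has no nonconstant abnormal curves. This has the following standard consequences; see \cite[Chapters 8 and 11]{ABB20} and \cite{BR19}.
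\begin{itemize}
\item[(P1)] The endpoint map is a submersion at every nonzero control. Each minimizer from $p$ has the form $t\mapsto\exp_p(t\lambda)$ for a unique $\lambda$, which we call its covector.
\item[(P2)] The set $\Sigma_p$ is open and has full measure. On it $\delta_p$ is smooth, and $\grad\delta_p$ is the unit tangent of the minimizer from $p$.
\item[(P3)] If $\gamma$ is a minimizer, $0\le s<t\le1$ and $(s,t)\ne(0,1)$, then $\gamma(t)\in\Sigma_{\gamma(s)}$.
\end{itemize}
These facts also apply to the groups $\G_x$, which are fat. For $q\in\Sigma_p$ we set
\[
\Lambda(p,q)=\delta_p(q)\,\Delta\delta_p(q),
\]
and we denote by $\Phi_t(q)$ the point at time $t$ of the minimizer from $p$ to $q$.

For $K\in\R$ and $N>1$, let $\sn$ solve $\sn''+\frac K{N-1}\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. The function in \eqref{eq:intro} is $c_{K,N}(r)=(N-1)\,r\sn'(r)/\sn(r)$. When $K>0$, all distances in the next definition and lemma are taken smaller than the first positive zero of $\sn$. By (P2), the definition of \cite{Oht07} takes the following form.

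\begin{de}
The property $\MCP(K,N)$ holds if, for all $p\in M$, all Borel sets $A$ and all $t\in(0,1)$,
\[
\mu\big(\Phi_t(A\cap\Sigma_p)\big)\ge\int_A t\left(\frac{\sn(t\delta_p)}{\sn(\delta_p)}\right)^{N-1}d\mu .
\]
It holds \emph{near $x$} if this is true for all $p\in U$ and $A\subset U$, for some neighborhood $U$ of $x$.
\end{de}

The following characterization is known; compare \cite{BaR20,RZ26}.

\begin{lem}\label{l:mcp}
The property $\MCP(K,N)$ holds if and only if $\Lambda(p,q)\le c_{K,N}(d(p,q))$ whenever $q\in\Sigma_p$. It holds near $x$ if and only if this inequality is true for $p,q$ close enough to $x$.
\end{lem}

\begin{proof}
The map $\Phi_t:\Sigma_p\to\Sigma_p$ is the flow at time $\log t$ of $\grad(\delta_p^2/2)$, a field of divergence $1+\Lambda(p,\cdot)$. So $\Phi_t$ is injective, and its Jacobian $\beta_t$ with respect to $\mu$ satisfies
\begin{equation}\label{eq:beta}
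t\,\partial_t\log\beta_t(q)=1+\Lambda(p,\Phi_t(q)),\qquad\beta_1=1 .
\end{equation}
The property is equivalent to the pointwise bound $\beta_t\ge t\,(\sn(t\delta_p)/\sn(\delta_p))^{N-1}$. Differentiating this bound at $t=1$ gives $\Lambda\le c_{K,N}$, and integrating \eqref{eq:beta} gives the converse. For the local statement, note that minimizers between points close to $x$ remain close to $x$.
\end{proof}

We will use Calabi's device \cite{Cal58} of moving the pole along a minimizer.

\begin{lem}\label{l:calabi}
Let $q\in\Sigma_p$, and let $p'\neq q$ lie on the minimizer from $p$ to $q$. Then $\Delta\delta_p(q)\le\Delta\delta_{p'}(q)$.
\end{lem}

\begin{proof}
By (P2) and (P3), the function $\delta_{p'}-\delta_p$ is smooth near $q$. By the triangle inequality it has a minimum at $q$.
\end{proof}

\begin{lem}\label{l:global}
Let $M$ be cocompact and fix $N>1$. Suppose that for each $x$ there is $K_x$ such that $\MCP(K_x,N)$ holds near $x$. Then $M$ satisfies $\MCP(K,N)$ for some $K$.
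\end{lem}

\begin{proof}
Write $d=d(p,q)$. Lemma~\ref{l:mcp} and cocompactness give $r_0\in(0,1]$ and $C\ge 0$ such that $\Lambda\le N-1+Cd^2$ for $d\le r_0$. If $d>r_0$, Lemma~\ref{l:calabi} with $d(p',q)=r_0$ gives $\Lambda\le d\,(N-1+Cr_0^2)/r_0$. Hence, for some $C'$,
\[
\Lambda\le N-1+C'\min(d,d^2)\qquad\text{whenever }q\in\Sigma_p .
\]
Take $K=-(N-1)a^2$ with $a\ge1$. Since $y\coth y-1\ge\frac14\min(y,y^2)$ for $y>0$, we have
\[
c_{K,N}(d)\ge N-1+\tfrac14(N-1)\,a\min(d,d^2).
\]
It suffices to choose $a$ large.
\end{proof}

\section{The rescaled Jacobian}\label{s:jac}

Fix $x\in M$ and a frame $X_1,\dots,X_k,Z_1,\dots,Z_m$ near $x$, of $\mu$-volume one, such that the $X_i$ are an orthonormal frame of $D$. We write covectors as $\lambda=(u,\theta)$, where $u_i=\lambda(X_i)$ and $\theta_a=\lambda(Z_a)$. Define skew-symmetric matrices $J_a$, depending on the point, by
\[
[X_i,X_j]=\sum_a\langle J_ae_i,e_j\rangle Z_a\mod D .
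\]
Then $J_\theta=\sum_a\theta_aJ_a$ and $\Theta(v)^2=\det\big(\langle J_av,J_bv\rangle\big)_{a,b}$.

\subsection{Blow-up with a moving base point}
For $p$ near $x$ and $r\neq0$ of either sign, let $\psi_{p,r}(\xi,z)$ be the image of $p$ under the time-one flow of $r\sum\xi_iX_i+r^2\sum z_aZ_a$. On any given compact subset of $\R^k\times\R^m$, this map is an embedding when $|r|$ is small. Put
\[
X_i^{p,r}=r\,\psi_{p,r}^*X_i,\qquad\mu^{p,r}=|r|^{-k-2m}\,\psi_{p,r}^*\mu .
\]

\begin{lem}\label{l:blow}
These objects extend to $r=0$, smoothly in $(p,r,\xi,z)$. The measure $\mu^{p,0}$ is the Lebesgue measure, and
\[
X_i^{p,0}=\partial_{\xi_i}+\tfrac12\sum_a(J_a(p)\xi)_i\,\partial_{z_a}
\]
is the left-invariant orthonormal frame of $\G_p$.
\end{lem}

\begin{proof}
Near the origin write $\psi_{p,1}^*X_i=\sum a_{ij}\partial_{\xi_j}+\sum b_{ia}\partial_{z_a}$, where $a(0)=\mathrm{Id}$ and $b(0)=0$. The coefficients of $X_i^{p,r}$ are $a_{ij}(r\xi,r^2z)$ and $r^{-1}b_{ia}(r\xi,r^2z)$, which are smooth across $r=0$. The lines $t\mapsto(t\xi,0)$ are integral curves of $\sum\xi_iX_i$, so $\partial_{\xi_j}b_{ia}(0)$ is skew-symmetric in $i,j$. Computing the brackets at the origin then shows that it equals $\frac12\langle J_ae_j,e_i\rangle$. Finally, the density of $\mu^{p,r}$ at $(\xi,z)$ is that of $\psi_{p,1}^*\mu$ at $(r\xi,r^2z)$, and the latter equals one at the origin.
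\end{proof}

Let $E_{p,r}(u,\theta)$ be the exponential map at the origin of the structure with orthonormal frame $X_i^{p,r}$. For $(u,\theta)$ in a compact set and $|r|$ small, it is defined and smooth in all the variables. The Hamiltonian of this structure is the pull-back of $r^2H$, and so
\begin{equation}\label{eq:exp}
\exp_p(ru,\theta)=\psi_{p,r}\big(E_{p,r}(u,\theta)\big).
\end{equation}
Let $\Jac(\lambda)$ be the absolute value of the Jacobian of $\exp_p$ at $\lambda$, computed with $\mu$ on $M$ and the dual density $du\,d\theta$ on $T_p^*M$. Let $W(p,r,u,\theta)$ be that of $E_{p,r}$, computed with $\mu^{p,r}$ and $du\,d\theta$. By \eqref{eq:exp},
\begin{equation}\label{eq:W}
\Jac(ru,\theta)=r^{2m}\,W(p,r,u,\theta).
\end{equation}
On the open set where $W\neq0$ we define the smooth function
\[
F=\Big(r\,\partial_r+\sum_a\theta_a\partial_{\theta_a}\Big)\log W .
\]

\begin{prop}\label{p:F}
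Let $q\in\Sigma_p$, and let $(rv,\theta)$ be the covector of the minimizer from $p$ to $q$, where $|v|=1$ and $r=d(p,q)$. If $W$ is defined at $(p,r,v,\theta)$, then
\[
\Lambda(p,q)=\NN-1+F(p,r,v,\theta).
\]
On the group $\G_p$ the same formula holds for every $r>0$, with $F(p,0,v,\theta)$ on the right.
\end{prop}

\begin{proof}
We have $\Phi_t(\exp_p\lambda)=\exp_p(t\lambda)$ for $\lambda$ near the given covector. By \eqref{eq:W},
\[
\beta_t(q)=t^{k+m}\,\frac{\Jac(t\lambda)}{\Jac(\lambda)}=t^{\NN}\,\frac{W(p,tr,v,t\theta)}{W(p,r,v,\theta)} .
\]
Now use \eqref{eq:beta} at $t=1$. On $\G_p$, homogeneity under dilations gives \eqref{eq:W} with $W(p,0,u,\theta)$ on the right.
\end{proof}

\begin{rem}
In dimension three, with $\theta=rh$ and $h$ bounded, the smooth extension of $\delta\Delta\delta$ to $r=0$, with value $4$, is obtained from Jacobi fields in \cite[Appendix A]{BK22}. Here we also need the regime in which $h$ is of order $1/r$.
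\end{rem}

\subsection{The tangent groups}
The geodesic of $\G_p$ from the origin with covector $(u,\theta)$ satisfies
\begin{equation}\label{eq:geo}
\dot\xi(t)=e^{tJ_\theta}u,\qquad\dot z_a=\tfrac12\langle J_a\xi,\dot\xi\rangle .
\end{equation}
Its endpoint is given by $\xi=u+O(|\theta|)$ and $z_a=\frac1{12}\langle J_au,J_\theta u\rangle+O(|\theta|^2)$. It follows that
\begin{equation}\label{eq:W0}
W(p,0,v,0)=12^{-m}\,\Theta(v)^2>0\qquad\text{for }v\neq0 .
\end{equation}
Let $\Omega_p$ be the set of covectors $(v,\theta)$, with $|v|=1$, whose geodesic in $\G_p$ is the unique minimizer between its endpoints and ends at a nonconjugate point. It contains every $(v,0)$, by \eqref{eq:W0} and because horizontal lines are the unique minimizers between their points. Lemma~\ref{l:mcp} and Proposition~\ref{p:F} give
\begin{equation}\label{eq:Nx}
N(p)=\NN+\sup_{(v,\theta)\in\Omega_p}F(p,0,v,\theta).
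\end{equation}
In particular $N(p)\ge\NN$, since $F(p,0,v,0)=0$.

\section{About short minimizers}\label{s:short}

The next lemma compares short minimizers of $M$ with minimizers of the tangent group. Arguments of this kind are standard in the absence of abnormal curves, and we give the proof in Appendix~\ref{s:app}.

\begin{lem}\label{l:comp}
Let $p_j\to x$ and $r_j\to0^+$, and let $\lambda_j=(r_jv_j,\theta_j)\in T^*_{p_j}M$ with $|v_j|=1$.
\begin{itemize}
\item[(a)] If each $\lambda_j$ is the covector of a minimizer, then a subsequence of $(v_j,\theta_j)$ converges to the covector of a minimizer of $\G_x$.
\item[(b)] If $(v_j,\theta_j)$ converges to a point of $\Omega_x$, then for large $j$ the point $\exp_{p_j}\lambda_j$ belongs to $\Sigma_{p_j}$, and $\lambda_j$ is the covector of its minimizer.
\end{itemize}
\end{lem}

The limit in (a) may end at a conjugate point, where $F$ is not defined. We avoid this by discarding an initial piece of the minimizer.

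\begin{prop}\label{p:usc}
Let $p_j,q_j\to x$ with $q_j\in\Sigma_{p_j}$. Let $(r_jv_j,\theta_j)$ be the covectors of the minimizers, with $|v_j|=1$, and suppose that $(v_j,\theta_j)\to(v,\theta)$. For $0<s<1$ put $v^s=e^{(1-s)J_\theta}v$. Then $(v^s,s\theta)\in\Omega_x$, and
\[
\limsup_{j\to\infty}\Lambda(p_j,q_j)\le\frac1s\big(\NN-1+F(x,0,v^s,s\theta)\big).
\]
\end{prop}

\begin{proof}
By Lemma~\ref{l:comp}(a), $(v,\theta)$ is the covector of a minimizer of $\G_x$. After a left translation and a dilation, its restriction to $[1-s,1]$ has covector $(v^s,s\theta)$. This covector lies in $\Omega_x$ by (P3).

Let $\gamma_j$ be the minimizer from $p_j$ to $q_j$, and write its lift as $(r_jv_j(t),\theta_j(t))$. Hamilton's equations are
\[
\dot u_i=\sum_lu_l\,\lambda([X_l,X_i]),\qquad\dot\theta_a=\sum_lu_l\,\lambda([X_l,Z_a]).
\]
They give $\dot v_j=J_{\theta_j}v_j+O(r_j)$ and $\dot\theta_j=O(r_j(1+|\theta_j|))$, where the matrices are evaluated at $\gamma_j(t)\to x$. Hence $(v_j(t),\theta_j(t))\to(e^{tJ_\theta}v,\theta)$.

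Put $p_j'=\gamma_j(1-s)$. The minimizer from $p_j'$ to $q_j$ has covector $(sr_jv_j(1-s),s\theta_j(1-s))$. Lemma~\ref{l:calabi} and Proposition~\ref{p:F} give
\[
\Lambda(p_j,q_j)\le\frac1s\Lambda(p_j',q_j)=\frac1s\Big(\NN-1+F\big(p_j',sr_j,v_j(1-s),s\theta_j(1-s)\big)\Big).
\]
The function $F$ is continuous at $(x,0,v^s,s\theta)$, so we can pass to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fat}}
We claim that
\begin{equation}\label{eq:limsup}
\limsup_{p,q\to x,\ q\in\Sigma_p}\Lambda(p,q)=N(x)-1 .
\end{equation}
Take a sequence realizing the upper limit. By Lemma~\ref{l:comp}(a), Proposition~\ref{p:usc} applies to a subsequence. Together with \eqref{eq:Nx}, it bounds the upper limit by $(N(x)-1)/s$ for every $s<1$.

For the reverse inequality, let $(v,\theta)\in\Omega_x$. By Lemma~\ref{l:comp}(b), Proposition~\ref{p:F} applies to $q_r=\exp_x(rv,\theta)$ for small $r>0$. Thus $\Lambda(x,q_r)\to\NN-1+F(x,0,v,\theta)$. Taking the supremum over $\Omega_x$ proves \eqref{eq:limsup}.

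Since $c_{K,N}(r)\to N-1$ as $r\to0$, statement (i) follows from \eqref{eq:limsup} and Lemma~\ref{l:mcp}. Formula \eqref{eq:limsup} also shows that $x\mapsto N(x)$ is upper semicontinuous, so it has a maximum when $M$ is cocompact. Statement (ii) now follows from (i) and Lemma~\ref{l:global}. \qed

\section{Expansion of the sub-Laplacian}\label{s:exp}

\subsection{The linear term}
For a unit covector $\lambda$ with geodesic $\gamma$, set
\[
\rho(\lambda)=\frac d{dt}\Big|_{t=0}\log\Theta(\dot\gamma(t)).
\]
This is the geodesic volume derivative of Agrachev, Barilari and Paoli \cite{ABP19}, and the next proposition is a form of their first order expansion. We give a direct proof, based on the symmetry of the Jacobian.

\begin{prop}\label{p:linear}
For every unit covector $\lambda=(v,h)$ at $p$,
\[
\Big(\partial_r+\sum_ah_a\partial_{\theta_a}\Big)\log W\,(p,0,v,0)=\rho(\lambda).
\]
\end{prop}

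\begin{proof}
We first check that
\begin{equation}\label{eq:sym}
\Jac(\nu)=\Jac(-e^{\vec H}\nu)\qquad\text{for every }\nu\in T^*M .
\end{equation}
Let $\nu'=e^{\vec H}\nu$, and let $y,y'$ be the base points of $\nu,\nu'$. Regard $\alpha\in T_y^*M$ and $\alpha'\in T^*_{y'}M$ as vertical vectors at $\nu$ and $\nu'$, and let $\sigma$ be the symplectic form. Up to signs,
\[
\langle\alpha',d_\nu\exp_y(\alpha)\rangle=\sigma(e^{\vec H}_*\alpha,\alpha')=\sigma(\alpha,e^{-\vec H}_*\alpha')=\langle\alpha,d_{-\nu'}\exp_{y'}(\alpha')\rangle .
\]
The last step uses $\pi\circ e^{-\vec H}=\exp_{y'}\circ(-\mathrm{Id})$ on $T^*_{y'}M$. The two differentials are therefore transposes of each other up to sign, which proves \eqref{eq:sym}.

Write $\lambda(t)=e^{t\vec H}\lambda=(v(t),h(t))$. For $s,t$ near zero put
\[
G(s,t)=W\big(\gamma(s),\,t-s,\,v(s),\,(t-s)h(s)\big).
\]
By \eqref{eq:W0}, $G$ is positive and smooth, with $G(t,t)=12^{-m}\Theta(\dot\gamma(t))^2$. By \eqref{eq:W}, we have $\Jac((t-s)\lambda(s))=(t-s)^{2m}G(s,t)$. Since $-e^{\vec H}((t-s)\lambda(s))=(s-t)\lambda(t)$, identity \eqref{eq:sym} gives $G(s,t)=G(t,s)$. Hence
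\[
\partial_t\log G(0,0)=\frac12\,\frac d{dt}\Big|_{t=0}\log G(t,t)=\rho(\lambda).\qedhere
\]
\end{proof}

\begin{cor}\label{c:nec}
If $\MCP(K,\NN)$ holds for some $K$, then $\Theta$ is a first integral.
\end{cor}

\begin{proof}
Let $\lambda=(v,h)$ be a unit covector at $p$. Since $(v,0)\in\Omega_p$, Lemma~\ref{l:comp}(b) shows that $r\lambda$ is the covector of the minimizer to $\gamma(r)\in\Sigma_p$ for small $r>0$. Propositions~\ref{p:F} and~\ref{p:linear} give
\[
\Lambda(p,\gamma(r))=\NN-1+r\rho(\lambda)+O(r^2).
\]
Lemma~\ref{l:mcp} forces $\rho(\lambda)\le0$. The geodesic of $-\lambda$ is $t\mapsto\gamma(-t)$, and $\Theta$ is even, so $\rho(-\lambda)=-\rho(\lambda)$. Thus $\rho$ vanishes identically.
\end{proof}

\subsection{A strict inequality on groups of generalized H-type}
The Jacobian below was computed by Barilari and Rizzi \cite{BR18}, who deduced that $F\le0$ on these groups. We repeat the computation because we need a quantitative bound.

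\begin{prop}\label{p:strict}
Suppose that $\G_x$ is of generalized H-type. There is $c>0$ such that
\begin{equation}\label{eq:strict}
F(x,0,v,\theta)\le-c|\theta|^2
\end{equation}
for all $(v,\theta)\in\Omega_x$, and also for all unit $v$ and all sufficiently small $\theta$.
\end{prop}

\begin{proof}
A linear change of the variables $\theta_a$ and $z_a$ multiplies $W(x,0,\cdot,\cdot)$ by a constant. So we may assume that the norm in \eqref{eq:Htype} is the standard one.

Let $\alpha_1>\alpha_2>\cdots$ be the eigenvalues of $S$. Every $J_\theta$ commutes with $S^2$. Hence the eigenspaces are invariant under every $J_\theta$, and their dimensions $d_i$ are even. Decompose $u=\sum u_i$ and $\xi=\sum\xi_i$ along the eigenspaces. Put $y_i=\alpha_i|\theta|/2$ and $\sinc y=\sin y/y$, and assume that $0<y_1<\pi$.

By \eqref{eq:geo}, $\xi_i(t)$ describes a circular arc in the plane spanned by $u_i$ and $J_\theta u_i$. At time one, $|\xi_i|=|u_i|\sinc y_i$, and the linear map $u\mapsto\xi$ has determinant $\prod_i(\sinc y_i)^{d_i}$.

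If $\eta\perp\theta$, polarizing \eqref{eq:Htype} gives $\langle J_\eta u_i,J_\theta u_i\rangle=0$. The skew form of $J_\eta$ then vanishes on each of these planes, so $z$ is parallel to $\theta$. Computing the areas of the circular segments, we find
\[
z=\theta\sum_i\alpha_i^2|u_i|^2A(y_i)=\theta\sum_i\alpha_i^2|\xi_i|^2\frac{A(y_i)}{\sinc^2y_i},\qquad A(y)=\frac{2y-\sin2y}{16y^3}.
\]
For fixed $\xi$ the map $\theta\mapsto z$ is radial, so its Jacobian is $(|z|/|\theta|)^{m-1}\,\partial|z|/\partial|\theta|$. Moreover
\[
\frac d{dy}\,\frac{yA(y)}{\sinc^2y}=\frac{B(y)}{\sinc^3y},\qquad B(y)=\frac{\sin y-y\cos y}{4y^3}.
\]
Writing $w_i=\alpha_i^2|u_i|^2$, we obtain
\begin{equation}\label{eq:WH}
W(x,0,u,\theta)=\Big(\sum_iw_iA(y_i)\Big)^{m-1}\Big(\sum_iw_i\frac{B(y_i)}{\sinc y_i}\Big)\prod_i(\sinc y_i)^{d_i}.
\end{equation}

The functions $\sinc$, $A$ and $B$ are positive and decreasing on $(0,\pi)$. For $B$, this follows from $B(\pi)>0$ and
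\[
B(y)=\frac18\int_0^1(1-s^2)\cos(sy)\,ds .
\]
For $A$, the derivative $A'(y)$ has the sign of $3\sin t-t(2+\cos t)$ at $t=2y$. This is negative, because $t-3\sin t/(2+\cos t)$ vanishes at zero and has derivative $(1-\cos t)^2/(2+\cos t)^2$.

Since $d_i\ge2$, formula \eqref{eq:WH} exhibits $W/\sinc y_1$ as a sum of products of nonnegative, nonincreasing functions of $|\theta|$. Therefore
\[
F(x,0,v,\theta)\le y_1\cot y_1-1\le-\frac{y_1^2}3=-\frac{\alpha_1^2}{12}|\theta|^2\qquad\text{for }0<y_1<\pi .
\]
It also follows that $W$ vanishes at $y_1=\pi$. If $(v,\theta)\in\Omega_x$, then $W(x,0,v,t\theta)\ne0$ for $0<t\le1$ by (P3), so $y_1<\pi$. The case $\theta=0$ is trivial.
\end{proof}

\section{The critical dimension: proof of Theorems~\ref{t:main} and~\ref{t:local}}\label{s:crit}

\subsection{The quadratic term}
In this subsection $\Theta$ is a first integral and $\G_x$ is of generalized H-type. Proposition~\ref{p:linear} holds for every $h$, so all first derivatives of $\log W$ in $(r,\theta)$ vanish at $(p,0,v,0)$. By Taylor's formula,
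\begin{equation}\label{eq:taylor}
F(p,r,v,\theta)=Q_{p,v}(r,\theta)+O\big((|r|+|\theta|)^3\big)\qquad\text{as }(r,\theta)\to0,
\end{equation}
uniformly for $p$ near $x$ and $|v|=1$. Here $Q_{p,v}$ is a quadratic form depending smoothly on $(p,v)$. Taking $\theta=rh$ and using Lemma~\ref{l:comp}(b), we obtain \eqref{eq:Ric} with
\[
\Ric(v,h)=-3\,Q_{p,v}(1,h).
\]
Proposition~\ref{p:strict} implies $Q_{x,v}(0,\theta)\le-c|\theta|^2$. Hence, for some $C$,
\begin{equation}\label{eq:coercive}
Q_{x,v}(1,h)\le-\tfrac c2|h|^2+C\qquad\text{for all unit }v\text{ and all }h .
\end{equation}
In particular, $\Ric$ has a minimum $\KK(x)$ on the unit covectors at $x$.

\begin{prop}\label{p:second}
Under these assumptions,
\[
\limsup_{p,q\to x,\ q\in\Sigma_p}\frac{\Lambda(p,q)-(\NN-1)}{d(p,q)^2}=-\frac{\KK(x)}3 .
\]
\end{prop}

\begin{proof}
The inequality $\ge$ follows from \eqref{eq:Ric} at a covector that minimizes $\Ric$. For the other one, take $p_j,q_j\to x$ such that the quotients $R_j$ in the statement tend to the upper limit. Let $(r_jv_j,\theta_j)$ be the covectors of the minimizers. By Lemma~\ref{l:comp}(a) we may assume that $(v_j,\theta_j)\to(v,\theta)$.

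Suppose first that $\theta\ne0$. Propositions~\ref{p:usc} and~\ref{p:strict} give
\[
\limsup_j\Lambda(p_j,q_j)\le\frac1s\big(\NN-1-cs^2|\theta|^2\big)\qquad\text{for all }s\in(0,1).
\]
As $s\to1$, the right side tends to $\NN-1-c|\theta|^2<\NN-1$. Since $r_j\to0$, we get $R_j\to-\infty$.

Suppose now that $\theta=0$, and put $h_j=\theta_j/r_j$. Proposition~\ref{p:F} and \eqref{eq:taylor} give
\[
R_j=Q_{x,v}(1,h_j)+\varepsilon_j(1+|h_j|^2),\qquad\varepsilon_j\to0 .
\]
If $h_j$ is unbounded, then $R_j\to-\infty$ along a subsequence, by \eqref{eq:coercive}. If $h_j$ is bounded, then $\limsup R_j\le\max_hQ_{x,v}(1,h)\le-\KK(x)/3$.
\end{proof}

\subsection{Proof of the theorems}
Recall that $c_{K,\NN}(r)=\NN-1-\frac K3r^2+O(r^4)$. Theorem~\ref{t:local} is then a consequence of Proposition~\ref{p:second} and Lemma~\ref{l:mcp}.

In Theorem~\ref{t:main}, the equality $N_*=\NN$ follows from \eqref{eq:Nx} and Proposition~\ref{p:strict}. Corollary~\ref{c:nec} shows that (i) implies (ii), with no assumption beyond fatness. If (ii) holds, Theorem~\ref{t:local} gives $\MCP(\KK(x)-1,\NN)$ near each $x$, and Lemma~\ref{l:global} gives (i). \qed

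\begin{rem}
Condition \eqref{eq:Htype} entered only through \eqref{eq:strict}. Both theorems therefore hold for all fat structures whose tangent groups satisfy the conclusion of Proposition~\ref{p:strict}.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{c:main}]
In case (a), choose $Z_1$ with $\omega(Z_1)=1$. Then $J_1=-J$ and $\Theta(v)=|Jv|$, and we apply Theorems~\ref{t:fat} and~\ref{t:main}.

In case (b), the number $\langle J_av,J_bv\rangle$ is the same for all unit vectors $v\in D_x$. So it equals $k^{-1}B_{ab}$, where $B_{ab}=\tr(J_a^{T}J_b)$. By the formula of \cite{BR13}, in a frame of $\mu$-volume one Popp's measure is $\mathcal P=(\det B)^{-1/2}\mu$. Thus $\Theta=k^{-m/2}\,d\mu/d\mathcal P$ on unit vectors. A function on $M$ is constant along all geodesics if and only if it is constant, because $D$ is bracket-generating and $M$ is connected.
\end{proof}

\begin{rem}\label{r:3D}
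Consider a contact three-manifold with Popp's measure. By \cite[Theorem~C and Chapter~7]{ABR18}, the unit speed geodesic with covector $\lambda$ satisfies
\[
\Delta\,\tfrac12d^2(\gamma(t),\cdot)\big|_{\gamma(0)}=5-\tfrac2{15}\big(h_0^2+\kappa+3\chi\cos2\vartheta\big)t^2+O(t^3).
\]
Here $h_0$ is the value of $\lambda$ on the Reeb field, and $\vartheta$ is the angle between $\dot\gamma(0)$ and a suitable fixed direction. The left side equals $1+\Lambda(\gamma(t),\gamma(0))$. Comparing with \eqref{eq:taylor} along the reversed geodesic gives $\KK=\frac25(\kappa-3\chi)$. In particular, $\MCP(0,5)$ forces $\kappa\ge3\chi$. The roto-translation group $SE(2)$ has $\kappa=\chi>0$, so it satisfies $\MCP(K,5)$ for some $K<0$, but not $\MCP(0,5)$.
\end{rem}

\subsection{A contact manifold on which the infimum is not attained}\label{s:example}
On $\R^5$ consider
\[
D=\ker(dz-x_1dy_1-x_2dy_2),\qquad g=dx_1^2+dy_1^2+f(x_2)^2(dx_2^2+dy_2^2),
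\]
where $f$ is smooth, positive, $1$-periodic and nonconstant. The structure is invariant under the integer translations in $y_1,y_2,z$ and under the maps $(x_i,z)\mapsto(x_i+1,z+y_i)$. It therefore descends to a compact nilmanifold, on which $N_*=7$.

Split a horizontal vector as $v=v_1+v_2$, according to the two pairs of coordinates. The two halves of the Hamiltonian Poisson commute, so $|v_1|$ and $|v_2|$ are constant along geodesics. For any smooth measure,
\[
\Theta(v)=w\,\big(|v_1|^2+f^{-4}|v_2|^2\big)^{1/2}
\]
for some positive function $w$. If $\Theta$ were a first integral, differentiating along geodesics would give
\[
d\log w\,(v)=\frac{2f^{-4}|v_2|^2}{|v_1|^2+f^{-4}|v_2|^2}\,d\log f\,(v_2)\qquad\text{for all }v\ne0 .
\]
At a point where $f'\neq0$, the right side is not linear in $v$. So $\MCP(K,7)$ fails for every $K$ and every smooth measure.

\appendix

\section{Convergence of minimizers under blow-up}\label{s:app}

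We prove Lemma~\ref{l:comp}, working in the charts $\psi_{p_j,r_j}$ with lengths divided by $r_j$. Let $\EE_j$ and $\EE$ be the endpoint maps from the origin, on $L^2([0,1],\R^k)$, of the frames $X_i^{p_j,r_j}$ and $X_i^{x,0}$.

By Lemma~\ref{l:blow}, the frames converge smoothly on compact sets. So, for large $j$, the trajectories of a given bounded set of controls stay in a fixed compact set. Moreover $\EE_j\to\EE$ in $C^1$ on bounded sets, and $\EE_j(u_j)\to\EE(u)$ whenever $u_j\rightharpoonup u$ weakly.

\begin{proof}[Proof of {\rm(a)}]
We treat, more generally, minimizers whose rescaled lengths tend to some $L\in(0,\infty)$. Let $u_j$ be their controls. After passing to a subsequence, $u_j\rightharpoonup u$. Put $y=\EE(u)$.

Let $w\ne0$ be any control with $\EE(w)=y$. By (P1), $\EE$ is a submersion at $w$. The inverse function theorem, applied on a finite-dimensional affine subspace through $w$, gives controls $w_j\to w$ with $\EE_j(w_j)=\EE_j(u_j)$. By minimality $\|u_j\|\le\|w_j\|$, so $L\le\|w\|$.

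The infimum of $\|w\|$ over these controls is the distance $\hat d(0,y)$ in $\G_x$, and this remains true if $y=0$. Hence
\[
L\le\hat d(0,y)\le\|u\|\le L .
\]
So $u$ is a nonzero minimizing control, and $u_j\to u$ strongly.

The final covectors $\nu_j$ of the minimizers satisfy the multiplier rule $(d_{u_j}\EE_j)^*\nu_j=u_j$. Since $d_u\EE$ is onto, they converge to the final covector of the minimizer defined by $u$. The Hamiltonian flows converge as well, and hence so do the initial covectors. By \eqref{eq:exp}, in the situation of (a) these are the pairs $(v_j,\theta_j)$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
Let $(v,\theta)\in\Omega_x$ be the limit. Put $y_j=E_{p_j,r_j}(v_j,\theta_j)$, so that $y_j\to y=E_{x,0}(v,\theta)\ne0$.

For each $j$, choose any minimizer from $p_j$ to $\exp_{p_j}\lambda_j$. The rescaled lengths are at most one, and they are bounded away from zero because $y\neq0$. By the previous argument, every subsequence of the rescaled covectors has a further subsequence converging to the covector of a minimizer from $0$ to $y$. The only such covector is $(v,\theta)$, so the whole sequence converges to it.

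The differential of $E_{x,0}$ is invertible at $(v,\theta)$. For large $j$, the maps $E_{p_j,r_j}$ are therefore diffeomorphisms on a fixed neighborhood of $(v,\theta)$. It follows that the chosen minimizer has rescaled covector $(v_j,\theta_j)$ and a nonconjugate endpoint. Since the choice was arbitrary, the minimizer is unique for large $j$.
\end{proof}

\end{document}
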